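\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{CP}}
\def\br{\mathbf{r}}
\def\ba{\mathbf{a}}
\def\bk{\mathbf{k}}
\def\bL{\mathbf{\Lambda}}
\def\fk{\mathfrak{k}}
\def\ft{\mathfrak{t}}
\def\fg{\mathfrak{g}}
\def\fz{\mathfrak{z}}
\def\fa{\mathfrak{a}}
\def\oT{\overline{\Theta}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Self-duality of weight varieties]{A Dimension Count for the Self-Duality of Weight Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
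Howard and Millson showed that the Chevalley involution induces a duality of weight varieties, and they determined when a self-duality is the identity map. We give a short proof of their classification for all simple groups and all real parameters. If the self-duality is trivial, then almost every torus orbit in the flag manifold contains a fixed point of the involution. A trace computation shows that the fixed set has less than half the dimension of the flag manifold. Hence the dimension of the flag manifold is less than twice the rank of the group, and the classification follows from this bound. No branching rules, standard monomials or machine computations are needed. We include a proof of the duality theorem itself.
\end{abstract}

\maketitle

\section{Introduction}

A weight variety is a quotient of a flag manifold by a maximal torus. In \cite{HM}, Howard and Millson used the Chevalley involution to extend the association of projective point sets, \cite{DO}, Chapter III, to a duality of weight varieties. They then classified the cases in which this duality is the identity map. The duality is a formal matter, and we prove it in \S\ref{duality} by a condensed form of their argument. The classification is the hard part of \cite{HM}, and our purpose is to give it a new and simpler proof. We first state the results.

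\subsection{Duality of weight varieties}

Let $K$ be either a simply connected compact semisimple group or $U(n)$. Let $T$ be a maximal torus and $W$ the Weyl group, and let $G$ and $H$ be the complexifications of $K$ and $T$. We identify $\fk^*$ with $\fk$ by the negative $(\ ,\ )$ of the Killing form (the trace form for $U(n)$). A weight $\nu$ then lies in $\ft$, and $X\in\ft$ acts on vectors of weight $\nu$ by $i(\nu,X)$.

For $\lambda\in\ft$ let $P_\lambda\supset H$ be the parabolic subgroup whose roots are those with $(\alpha,\lambda)\geq 0$. The flag manifold
$$M_\lambda=\Ad(K)\lambda=G/P_\lambda$$
has a K\"ahler structure which depends only on the orbit. The momentum map $\mu$ of $T$ is the orthogonal projection onto $\ft$. The symplectic quotient at level $\br\in\ft$ is $M_\lambda//_\br T=\mu^{-1}(\br)/T$.

If $\lambda$ and $\br$ are weights, with characters $\chi_\lambda$ of $P_\lambda$ and $\chi_\br$ of $H$, then the Mumford quotient $M_\lambda//_\br H$ is $\Proj R(\lambda,\br)$, where
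$$R(\lambda,\br)=\bigoplus_{N\geq0}\{f\in\C[G]: f(hgp)=\chi_\br(h)^N\chi_\lambda(p)^Nf(g),\ h\in H,\ p\in P_\lambda\}.$$
In this case the inclusion of $\mu^{-1}(\br)$ into the semistable set induces a homeomorphism of the symplectic quotient onto the Mumford quotient, see \cite{KN}, \cite{Ki}.

A \emph{Chevalley involution} is an involutive automorphism $\theta$ of $K$ with $\theta(t)=t^{-1}$ for $t\in T$. We extend it holomorphically to $G$. For $GL_n(\C)$ we take $\theta(g)=(g^t)^{-1}$. The \emph{duality map} $\Theta:M_\lambda\to M_{-\lambda}$ is the restriction of $\theta:\fk\to\fk$.

\begin{theorem}[\cite{HM}]\label{dualitytheorem}
\hfill
\begin{enumerate}
\item The map $\Theta$ induces a homeomorphism $\oT:M_\lambda//_\br T\to M_{-\lambda}//_{-\br}T$. It is a K\"ahler isomorphism when $\br$ is a regular value.
\item If $\lambda$ and $\br$ are weights, then $f\mapsto f\circ\theta$ is an isomorphism of graded rings $R(\lambda,\br)\cong R(-\lambda,-\br)$. Hence $M_\lambda//_\br H\cong M_{-\lambda}//_{-\br}H$.
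\end{enumerate}
\end{theorem}

For $GL_n(\C)$ let $\lambda=\sum_j a_j\varpi_{k_j}$, with $0<k_1<\dots<k_m<n$ and $a_j>0$. Then $M_\lambda$ is the manifold $F_\bk(\C^n)$ of flags of type $\bk=(k_1,\dots,k_m)$. Put $|\ba|=\sum a_j$ and $\bL=|\ba|\varpi_n=(|\ba|,\dots,|\ba|)$. Let $F_{\bk'}(\C^n)$ be the orbit of $\sum a_j\varpi_{n-k_j}$. For a tableau $\tau$ with columns $I_1,\dots,I_p$, let $f_\tau=X_{I_1}\cdots X_{I_p}$ be the product of the corresponding Pl\"ucker coordinates. Let $*\tau$ be the tableau whose columns are the complements $I_p^c,\dots,I_1^c$.

\begin{theorem}[\cite{HM}]\label{GLn}
Orthogonal complement for the standard bilinear form induces an isomorphism, in each sense of Theorem \ref{dualitytheorem}, from the quotient of $F_\bk(\C^n)$ at level $\br$ to the quotient of $F_{\bk'}(\C^n)$ at level $\bL-\br$. On coordinate rings it is given by
$$f_\tau\mapsto\Big(\prod_j\sgn(I_j,I_j^c)\Big)f_{*\tau},$$
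and $*\tau$ is semistandard if $\tau$ is.
\end{theorem}

The Gelfand--MacPherson correspondence identifies torus quotients of $Gr_{m+1}(\C^n)$ with moduli spaces of $n$ weighted points in $\CP^m$. For Grassmannians, Theorem \ref{GLn} is therefore the association isomorphism $M_\br(\CP^m)\cong M_{\bL-\br}(\CP^{n-m-2})$.

\subsection{Self-duality}

Let $K$ be semisimple. The map $\oT$ carries a quotient to itself when $\br=0$ and $-\lambda\in W\lambda$. We call such a $\lambda$ \emph{self-dual}. The following is the main theorem. We number the fundamental weights as in \cite{Bou}, and we write $Gr^0_k$ for a Grassmannian of isotropic subspaces and $\mathcal{Q}_d$ for the quadric of dimension $d$.

\begin{theorem}[\cite{HM}]\label{main}
Let $K$ be simple, and let $\lambda\neq0$ be a self-dual element of the closed dominant chamber, not necessarily integral. Then $\oT$ is the identity map of $M_\lambda//_0T$ if and only if $\lambda$ is a positive multiple of one of the following weights.
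$$
\begin{array}{lll}
\fg&\text{weight}&M_\lambda\\ \hline
\mathfrak{sl}_n,\ n\geq2&\varpi_1+\varpi_{n-1}&F_{1,n-1}(\C^n)\quad(\CP^1\text{ if }n=2)\\
\mathfrak{sp}_{2n},\ n\geq2&\varpi_1&\CP^{2n-1}\\
\mathfrak{so}_N,\ N\geq5&\varpi_1&\mathcal{Q}_{N-2}\\ \hline
\mathfrak{sl}_4&\varpi_2&Gr_2(\C^4)\\
\mathfrak{sp}_4&\varpi_2&Gr_2^0(\C^4)\\
\mathfrak{so}_5&\varpi_2&Gr_2^0(\C^5)\\
\mathfrak{so}_6&\varpi_2+\varpi_3&Gr_2^0(\C^6)\\
\mathfrak{so}_8&\varpi_3,\ \varpi_4&Gr_4^0(\C^8)^\pm
\end{array}
$$
In particular $\oT$ is never the identity for an exceptional group.
\end{theorem}

\begin{remark}\label{othergroups}
This covers the two non-simple cases in the list of \cite{HM}. For semisimple $K$ the quotient is the product of the quotients for the simple factors, and these are nonempty by Lemma \ref{zerolevel}. So $\oT$ is trivial exactly when it is trivial on each factor. In particular it is always trivial for $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

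For $GL_n(\C)$ the duality is $\xi\mapsto\bL+\theta\xi$, and self-duality forces $\br=\bL/2$. Translation by $-\bL/2$ turns this into the problem for $SU(n)$ at level $0$. The trivial cases are thus $\CP^1$, $F_{1,n-1}(\C^n)$ and $Gr_2(\C^4)$, with $(\lambda,\br)$ equal to $(2a\varpi_1,a\varpi_2)$, $(a\varpi_1+a\varpi_{n-1},a\varpi_n)$ and $(2a\varpi_2,a\varpi_4)$ respectively. See also Remark \ref{unsymmetric}.
\end{remark}

The quantum form of the result in \cite{HM} is a consequence.

\begin{corollary}\label{quantum}
Let $K$ be simple and $\lambda\neq0$ a self-dual dominant weight. The Chevalley involution acts by a scalar on the zero weight space $V_{N\lambda}[0]$ for every $N$ if and only if $\lambda$ is a multiple of a weight in the table.
\end{corollary}

\subsection{The idea of the proof}

Let $\ell$ be the rank of $K$ and put $M=M_\lambda$. An $H$--orbit preserved by $\Theta$ contains a fixed point of $\Theta$. So if $\oT$ is trivial, some component $F$ of the fixed set of $\Theta$ in $M$ has codimension at most $\ell$. On the other hand, the trace of $\theta$ on $\fk$ is $-\ell$, and this forces $F$ to have less than half the dimension of $M$. Therefore
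$$\dim_\C M\leq 2\ell-1.$$
The only self-dual flag manifold which satisfies this bound and is not in the table is $Gr_3(\C^6)$, and there the fixed set is visibly too small. A single matrix computation proves the converse.

\subsection{Earlier work}

The proof in \cite{HM} goes in the other direction, from zero weight spaces to quotients. It reduces to finitely many representations of each group by Cartan products. It then uses the theorem of Millson and Toledano Laredo \cite{MTL} for $SL_n(\C)$, standard monomials and branching for the other classical groups, and the program LiE for $SO_8$ and the exceptional groups. Further arguments pass to real parameters.

Le Floch and Smilga \cite{LS} later found all irreducible representations for which the longest element of $W$ acts on the zero weight space by a scalar. When $-1\in W$ this implies Corollary \ref{quantum}, and it is finer, since it treats each $N$ separately. Their proof uses Cartan products, induction on the rank, and machine computation in low rank and for the exceptional groups. Character formulas for $W$ on zero weight spaces are given by Reeder \cite{Re}, and fixed sets in flag manifolds enter the character asymptotics of Kumar and Prasad \cite{KP}. We use none of these results.

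The ingredients of our proof are familiar, and only their combination is offered as new. Lemma \ref{zerolevel} is the minimization argument of Kempf and Ness \cite{KN}, and it also follows from Atiyah's convexity theorem for orbits \cite{At}. The square root in Proposition \ref{lower} has a counterpart for anti-symplectic involutions in the work of Goldin and Holm \cite{GH} and Foth \cite{Fo}. For Grassmannians it gives the classical relation between self-associated sets and isotropic subspaces \cite{DO}. Comparing the codimension of a fixed set with the dimension of a conjugacy class is a standard method for generic stabilizers, see \cite{GL}. Proposition \ref{upper} adapts the usual dimension count for a Cartan subspace of a symmetric pair. The use of exceptional isomorphisms in \S\ref{trivialcases} is from \cite{HM}.

\section{The Chevalley involution and duality of quotients}\label{duality}

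For semisimple $K$ the map $\oT$ does not depend on the choice of $\theta$. Indeed, the product of two Chevalley involutions fixes $\ft$ pointwise. It therefore multiplies the simple root vectors by numbers of modulus one, and so it equals $\Ad t$ for some $t\in T$. Thus $\oT$ depends only on $(\fk,\ft,\lambda,\br)$.

\begin{proof}[Proof of Theorem \ref{dualitytheorem}]
Since $\theta=-1$ on $\ft$, we have $\theta(\fg_\alpha)=\fg_{-\alpha}$ and $\theta(P_\lambda)=P_{-\lambda}$. Hence $\Theta(gP_\lambda)=\theta(g)P_{-\lambda}$, and $\Theta$ is biholomorphic. As $\theta$ preserves the bracket and the inner product of $\fk$, it preserves the symplectic forms of the orbits and commutes with the projection onto $\ft$. So $\Theta$ is a K\"ahler isomorphism, and
\begin{equation}\label{inversion}
\Theta(hx)=h^{-1}\Theta(x)\quad(h\in H),\qquad \mu\circ\Theta=-\mu.
\end{equation}
It thus carries level $\br$ to level $-\br$ and $T$--orbits to $T$--orbits, which proves (1). Statement (2) holds because $\chi_\br\circ\theta=\chi_{-\br}$ on $H$ and $\chi_\lambda\circ\theta=\chi_{-\lambda}$ on $P_{-\lambda}$.
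\end{proof}

\begin{proof}[Proof of Theorem \ref{GLn}]
The columns of $\theta(g)$ form the basis dual to the columns of $g$. So the last $n-k$ columns of $\theta(g)$ span the orthogonal complement of the first $k$ columns of $g$, and $\Theta$ is orthogonal complement. Now translate $M_{-\lambda}$ by the central element $\bL$. This gives $M_{\bL-\lambda}=F_{\bk'}(\C^n)$ and moves the level to $\bL-\br$. In degree $N$ the ring isomorphism becomes $f\mapsto\det^{N|\ba|}\cdot(f\circ\theta)$.

On $G/P_\lambda$ the coordinate $X_I$ is the minor with rows $I$ and the first $|I|$ columns. On $G/P_{-\lambda}$ the coordinate $X_{I^c}$ is the minor with rows $I^c$ and the last $n-|I|$ columns. Jacobi's identity for the minors of an inverse matrix reads
$$\det(g)\,X_I(\theta(g))=\sgn(I,I^c)\,X_{I^c}(g).$$
We multiply over the $N|\ba|$ columns of $\tau$ to obtain the formula. Finally, $I$ may stand directly to the left of $J$ in a semistandard tableau exactly when $|I\cap[1,q]|\geq|J\cap[1,q]|$ for all $q$. Taking complements reverses these inequalities.
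\end{proof}

\section{Self-duality and the fixed set of $\Theta$}

From now on $K$ is simple of rank $\ell$, and $\lambda=\sum_{j=1}^\ell a_j\varpi_j\neq0$ is self-dual, with real $a_j\geq0$. We write $M=M_\lambda=G/P$. Dimensions of manifolds are complex dimensions.

The map $\Theta$ is a holomorphic involution of $M$. Its fixed set $M^\Theta$ is therefore a finite union of connected complex submanifolds, whose tangent spaces are the $+1$ eigenspaces of $d\Theta$. We bound their dimensions from both sides.

\subsection{A lower bound}

\begin{lemma}\label{zerolevel}
There is a nonempty open set $U\subset M$ such that $Hx$ meets $\mu^{-1}(0)$ for every $x\in U$.
\end{lemma}

\begin{proof}
Give $V_{\varpi_j}$ a $K$--invariant Hermitian norm, and let $v_j$ be a unit highest weight vector. For $g\in G$ put
$$\phi_g(X)=\sum_j a_j\log\|e^{-iX}gv_j\|^2,\qquad X\in\ft.$$
Write $g=kb$ with $k\in K$ and $b$ in the standard Borel subgroup. Then $gP$ is the point $\Ad(k)\lambda$ and $gv_j$ is a multiple of $kv_j$, so
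$$d\phi_g|_0(X)=2\sum_ja_j(\varpi_j,\Ad(k)^{-1}X)=2(\mu(gP),X).$$
Applying this to $e^{-iX}g$, we see that $\mu(e^{-iX}gP)=0$ if $X$ is a critical point of $\phi_g$.

The orbit $Gv_j$ spans $V_{\varpi_j}$. So for $g$ in a nonempty Zariski open set, $gv_j$ has a nonzero component of weight $w\varpi_j$ for all $j$ and all $w\in W$. For such $g$ there is a constant $C$ with
$$\phi_g(X)\geq2\max_{w\in W}(w\lambda,X)-C.$$
The vectors $w\lambda$ span $\ft$ and sum to zero, so the maximum is positive for $X\neq0$. Hence $\phi_g(X)\to\infty$ as $X\to\infty$, and $\phi_g$ has a minimum.
\end{proof}

\begin{proposition}\label{lower}
If $\oT$ is the identity, then $M^\Theta$ has a component $F$ with $\dim F\geq\dim M-\ell$.
\end{proposition}

\begin{proof}
By hypothesis and \eqref{inversion}, $\Theta$ preserves every $H$--orbit which meets $\mu^{-1}(0)$. So for $x\in U$ we have $\Theta(x)=hx$ with $h\in H$. Choose $s\in H$ with $s^2=h$. Then
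$$\Theta(sx)=s^{-1}hx=sx.$$
Thus the image of the action map $H\times M^\Theta\to M$ contains the open set $U$. By Sard's theorem some component of $H\times M^\Theta$ has dimension at least $\dim M$.
\end{proof}

\subsection{An upper bound}

\begin{proposition}\label{upper}
Every component $F$ of $M^\Theta$ satisfies $2\dim F\leq\dim M-1$.
\end{proposition}

\begin{proof}
Let $\xi\in F\subset\fk$, and let $\fz$ be its centralizer in $\fk$. Then $\theta\xi=\xi$, and $d\Theta$ is the map induced by $\theta$ on $T_\xi M=\fk/\fz$. Since $\theta$ is $-1$ on $\ft$ and interchanges $\fg_\alpha$ and $\fg_{-\alpha}$, its trace on $\fk$ is $-\ell$. Taking the real trace of $d\Theta$ we find
\begin{equation}\label{trace}
2\dim F-2(\dim M-\dim F)=-\ell-\tr(\theta|\fz).
\end{equation}

Let $\fz^\pm$ be the eigenspaces of $\theta$ on $\fz$, and let $\fa$ be a maximal abelian subspace of $\fz^-$. As $\fa\oplus\R\xi$ is abelian, $\dim_\R\fa\leq\ell-1$. The operators in $\ad\fa$ are simultaneously diagonalizable, so a generic $X\in\fa$ has the same centralizer as $\fa$. By maximality, the kernel of
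$$\ad X:\fz^-\to\fz^+$$
is then $\fa$. Its image is orthogonal to the nonzero vector $\xi\in\fz^+$, because $[X,\xi]=0$. Hence $\dim_\R\fz^--(\ell-1)\leq\dim_\R\fz^+-1$, that is, $\tr(\theta|\fz)\geq2-\ell$. So the right side of \eqref{trace} is at most $-2$.
\end{proof}

The two propositions together give the bound we need.

\begin{corollary}\label{bound}
If $\oT$ is the identity, then $\dim M\leq2\ell-1$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

Let $S=\{k:a_k\neq0\}$. The dimension of $M$ is the number of positive roots which involve a simple root $\alpha_k$ with $k\in S$. It increases strictly with $S$. We write $d_k$ for its value when $S=\{k\}$. In \S\S\ref{typeA}--\ref{exceptional} we assume that $\oT$ is the identity, and we apply Corollary \ref{bound}.

\subsection{The groups $SL_n(\C)$}\label{typeA}

Here $2\ell-1=2n-3$, and self-duality means $a_k=a_{n-k}$. Suppose $S$ contains some $k<n/2$. Then
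$$\dim M\geq\dim F_{k,n-k}(\C^n)=k(2n-3k)=2n-3+(k-1)(2n-3k-3).$$
Since $2n-3k-3\geq k-1$, we must have $k=1$. The bound is then attained, so $S=\{1,n-1\}$.

Otherwise $n=2k$ and $M=Gr_k(\C^{2k})$. The bound reads $k^2\leq4k-3$, so $k\leq3$. For $k=3$ the fixed set consists of the $3$--planes in $\C^6$ which equal their orthogonal complement. It has dimension $3$, whereas $\dim M-\ell=4$. So this case is excluded by Proposition \ref{lower}. There remain $\CP^1$ and $Gr_2(\C^4)$.

\subsection{The groups $Sp_{2\ell}(\C)$ and $SO_{2\ell+1}(\C)$, $\ell\geq2$}

For both groups
$$d_k=\tfrac12k(4\ell-3k+1)=2\ell-1+\tfrac12(k-1)(4\ell-3k-2).$$
As $4\ell-3k-2\geq\ell-2$, we have $d_k\geq2\ell-1$, with equality only for $k=1$ and for $k=\ell=2$. So $S=\{1\}$, or $\ell=2$ and $S=\{2\}$.

\subsection{The groups $SO_{2\ell}(\C)$}

The case $\ell=3$ is that of $\mathfrak{sl}_4$, and it gives $\varpi_1$ and $\varpi_2+\varpi_3$. Let $\ell\geq4$. For $2\leq k\leq\ell-2$ we have
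$$d_k=\tfrac12k(4\ell-3k-1)=2\ell-2+\tfrac12(k-1)(4\ell-3k-4)\geq2\ell+1.$$
Also $d_{\ell-1}=d_\ell=\ell(\ell-1)/2$, which exceeds $2\ell-1$ for $\ell\geq5$. So $S=\{1\}$ if $\ell\geq5$. If $\ell=4$, then $S\subset\{1,3,4\}$. Any two of these nodes give dimension $12-3=9>7$, so $S$ has one element.

\subsection{The exceptional groups}\label{exceptional}

The least value of $\dim M$ is obtained by deleting the node which leaves the most positive roots. In each case it violates the bound.
$$
\begin{array}{l|ccccc}
&G_2&F_4&E_6&E_7&E_8\\ \hline
\text{positive roots}&6&24&36&63&120\\
\text{largest proper subdiagram}&A_1&B_3,\,C_3&D_5&E_6&E_7\\
\text{least }\dim M&5&15&16&27&57\\
2\ell-1&3&7&11&13&15
\end{array}
$$
This proves that $\oT$ is nontrivial outside the table of Theorem \ref{main}.

\subsection{The cases where the self-duality is trivial}\label{trivialcases}

The isomorphisms $\mathfrak{sl}_4\cong\mathfrak{so}_6$ and $\mathfrak{sp}_4\cong\mathfrak{so}_5$, and triality for $\mathfrak{so}_8$, carry each of the last five rows of the table into one of the first three. Since $\oT$ depends only on $(\fk,\ft,\lambda)$, it suffices to treat the three infinite families. We do so together.

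Put $j'=N+1-j$. We take $K=SU(N)$, or
$$K=\{k\in SU(N):kJ=J\overline{k}\},\qquad Je_j=\epsilon_je_{j'}.$$
In the orthogonal case all $\epsilon_j=1$. In the symplectic case $\epsilon_j=1$ and $\epsilon_{j'}=-1$ for $j\leq N/2$. In each case the diagonal matrices in $K$ form a maximal torus $T$, complex conjugation is a Chevalley involution, and $\mu(\xi)$ is the diagonal part of $\xi$. Also $\lambda=ia\,\mathrm{diag}(1,0,\dots,0,-1)$ with $a>0$.

Let $\xi=k\lambda k^{-1}$ satisfy $\mu(\xi)=0$. With $u=ke_1$ and $v=ke_N$ we have
$$\xi=ia(uu^*-vv^*),\qquad|u_j|=|v_j|\ \text{ for all }j.$$
Let $c=i$ in the symplectic case and $c=1$ otherwise. Define a diagonal unitary matrix $t$ by $t_j=c\,\overline{v}_j/u_j$ if $u_j\neq0$, and $t_j=1$ if $u_j=0$. Then $tu=c\overline{v}$ and $tv=c\overline{u}$, whence
$$t\xi t^{-1}=\overline{\xi}=\Theta(\xi).$$

It remains to see that we may take $t\in T$. For $SU(N)$ we multiply $t$ by a scalar. In the other two cases $v=J\overline{u}$. So $u_j$ and $u_{j'}$ vanish together, and if they are nonzero then $t_j=c\,\epsilon_{j'}u_{j'}/u_j$. Hence $t_jt_{j'}=1$ for all $j$, and $t_j=1$ if $j=j'$. Thus $t\in T$, and $\oT$ is the identity. This completes the proof of Theorem \ref{main}. \qed

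\begin{remark}\label{unsymmetric}
For $GL_n(\C)$ one might require only $\bk=\bk'$ and $\br=\bL/2$, allowing the two symplectic forms to differ. Triviality then means that the involution $\Theta$ of $F_\bk(\C^n)$ preserves the generic $H$--orbit. No new cases arise. This condition does not involve the symplectic form, and it is all that the proof of Proposition \ref{lower} uses. So \S\ref{typeA} leaves only $\CP^1$, $Gr_2(\C^4)$ and $F_{1,n-1}(\C^n)$ with $n\geq3$. In the last case the level is nonempty only if $a_1+(n-1)a_2=n(a_1+a_2)/2$, which forces $a_1=a_2$.
\end{remark}

\section{Self-duality on the quantum level}

\begin{proof}[Proof of Corollary \ref{quantum}]
Put $R=R(\lambda,0)$. This is an integral domain whose $N$--th summand is $V_{N\lambda}[0]$, by the Borel--Weil theorem and self-duality. Let $n_0$ represent the longest element of $W$, and put $(\sigma f)(g)=f(\theta(g)n_0)$. Then $\sigma$ is a graded automorphism of $R$ which induces $\oT$ on $\Proj R$. On all of $V_{N\lambda}$ the same formula intertwines the action of $G$ with its twist by $\theta$. By Schur's lemma, $\sigma$ is therefore the action of the Chevalley involution up to a scalar.

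If $\sigma$ is a scalar in each degree, then it preserves every homogeneous ideal, so $\oT$ is the identity. Conversely, if $\oT$ is the identity, then $\sigma$ fixes every ratio $f/f'$ of elements of the same degree. Taking for $f'$ an eigenvector, we see that $\sigma$ is a scalar in that degree. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
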